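\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ca}{\mathcal}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{obs}[theo]{Observation}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.} }
\newcommand{\pclaim}[1]{\smallskip\noindent\emph{Proof of Claim #1.} }
\newcommand{\ENDproof}{\hfill$\blacksquare$\medskip\par}

\title{Sets of snarks that represent all countable posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mapping $f\colon E(G)\to E(H)$ is \emph{cycle-continuous} if the preimage of every even subgraph of $H$ is an even subgraph of $G$. These mappings define a quasi-order on graphs. \v{S}\'amal asked whether the cyclically $4$-edge-connected cubic graphs, or even the cyclically $5$-edge-connected ones, contain an infinite antichain of this order, and whether they contain every countable poset.

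We answer all of these questions affirmatively: every countable poset is represented by cyclically $5$-edge-connected snarks.

Jaeger conjectured that the Petersen graph is a greatest element among the bridgeless graphs, and this was recently disproved. We show that no other graph, and no finite set of graphs, can take its place. Indeed, every countable poset is represented by bridgeless graphs that lie strictly above any given bridgeless graph.
\end{abstract}

{\bf Keywords:} cycle-continuous mappings, snarks, cyclic edge-connectivity, $H$-colorings, universal posets, Petersen Coloring Conjecture.

\section{Introduction}

Graphs in this paper are finite; loops and parallel edges are allowed. A \emph{cycle} of a graph $G$ is the edge set of a subgraph in which all degrees are even. A mapping $f\colon E(G)\to E(H)$ is \emph{cycle-continuous} if $f^{-1}(C)$ is a cycle of $G$ for every cycle $C$ of $H$. We write $G\to H$ if there is such a mapping. The relation $\to$ is reflexive and transitive. A family $(G_x)_{x\in X}$ of graphs \emph{represents} the poset $(X,\leq)$ if $G_x\to G_y$ holds exactly when $x\leq y$.

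Every graph maps to $K_2$, and $K_2\to G$ if and only if $G$ has a bridge. Jaeger \cite{J80,J88} conjectured that every bridgeless graph maps to the Petersen graph $P$. This statement, the Petersen Coloring Conjecture, motivated the study of the order $\to$ by DeVos, Ne\v{s}et\v{r}il and Raspaud \cite{DNR}, who asked for an infinite antichain. \v{S}\'amal \cite{S} constructed one and proved that every countable poset can be represented. His graphs are glued together from small snarks along $3$-edge-cuts. Since such cuts can be reduced in the main conjectures on cubic graphs, it is natural to exclude them. He concluded his paper with the following two problems.

\begin{prob}[\cite{S}]\label{prob:cyc}
Is there an infinite antichain of cyclically $4$-edge-connected cubic graphs? Do these graphs represent every countable poset? Is the same true for cyclically $5$-edge-connected cubic graphs?
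\end{prob}

\begin{prob}[\cite{S}]\label{prob:int}
Let $G\to H$ and $H\not\to G$. Is there a graph strictly between $G$ and $H$? Do the graphs strictly between them contain an infinite antichain, or even every countable poset?
\end{prob}

He pointed out that Jaeger's conjecture would make the interval between $P$ and $K_2$ empty. The conjecture was disproved in 2026 by Putman \cite{P}; see Goedgebeur et al.~\cite{GJ} for a theoretical analysis and for smaller counterexamples. This leaves the possibility that some larger bridgeless graph has the property that was conjectured for $P$.

In Section \ref{sec:rings} we solve Problem \ref{prob:cyc} completely. We prove that cyclically $5$-edge-connected snarks represent every countable poset. In Section \ref{sec:chains} we solve Problem \ref{prob:int} for all intervals with upper end $K_2$: each of them contains every countable poset. Consequently, there is no finite set of bridgeless graphs to which all bridgeless graphs map. Problem \ref{prob:int} remains open for general intervals. This and two further questions are discussed in Section \ref{sec:final}.

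Both proofs build on an idea of Ma, Mattiolo, Steffen and Wolf \cite{MMSW}, who studied $H$-colorings of $r$-graphs. They showed that certain class 2 fragments of the Petersen graph can only be mapped isomorphically, because a smaller image could be completed, by contraction and lifting, to a graph that is too small to be class 2. A coloring of a graph assembled from such fragments then induces a mapping of the underlying pattern. Their fragments are attached by two edges, and so they are of no use for Problem \ref{prob:cyc}. We use odd rings of the $3$-edge-colorable fragments known from the snarks of Loupekine \cite{I} and Goldberg \cite{G}. A single such fragment can be folded, but we show that a whole ring cannot. Encoding a digraph by substituting a rigid block for each arc is a standard technique \cite{HN}. Gluing snarks along $3$-edge-cuts, as we do in Section \ref{sec:chains}, follows \cite{S}.

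\subsection{Definitions and basic results}

For $X\subseteq V(G)$, let $X^c=V(G)\setminus X$. The \emph{edge-cut} $\partial_G(X)$ consists of the edges between $X$ and $X^c$, and these two sets are its \emph{sides}. It is \emph{trivial} if one side is a single vertex. A graph is \emph{$k$-edge-connected} if $|\partial_G(X)|\geq k$ for all non-empty $X\subsetneq V(G)$. A \emph{circuit} is a connected $2$-regular graph. A connected cubic graph is \emph{cyclically $k$-edge-connected} if no edge-cut with fewer than $k$ edges has a circuit on each side. For $k=4$ this says that the graph is $3$-edge-connected and that all its $3$-edge-cuts are trivial. A \emph{snark} is a bridgeless cubic graph of class 2, that is, one without a proper $3$-edge-coloring. The Petersen graph is the unique smallest snark.

Let $G$ and $H$ be loopless cubic graphs. An \emph{$H$-coloring} of $G$ is a mapping $f\colon E(G)\to E(H)$ that takes the three edges at each vertex $v$ of $G$ bijectively to the three edges at some vertex of $H$. If $H$ is connected and has more than two vertices, then this vertex is unique and we call it $f_V(v)$. For an edge $uv$ of $G$, either $f_V(u)=f_V(v)$, or $f(uv)$ joins $f_V(u)$ and $f_V(v)$.

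\begin{obs}\label{obs:basic}
Let $G$ and $H$ be graphs and let $f\colon E(G)\to E(H)$.
\begin{itemize}
\item[(i)] The mapping $f$ is cycle-continuous if and only if, for every $v\in V(G)$, the edges of $H$ with an odd number of preimages in $\partial_G(v)$ form an edge-cut.
\item[(ii)] If $G$ and $H$ are loopless and cubic and $H$ is cyclically $4$-edge-connected, then $f$ is cycle-continuous if and only if it is an $H$-coloring.
\item[(iii)] If $G'$ arises from $G$ by contracting edges, then the inclusion of $E(G')$ in $E(G)$ is cycle-continuous. If $\{e,e'\}$ is a $2$-edge-cut of $G$, then $G\to G/e$.
\end{itemize}
\end{obs}

\begin{proof}
The edge-cuts are the sets that meet every cycle in an even number of edges, which gives (i). In (ii), the set described in (i) has one or three elements, so it is an edge-cut if and only if it is a trivial $3$-edge-cut. For (iii), the cycles of $G'$ are the sets $C\cap E(G')$, where $C$ is a cycle of $G$. Moreover, $C$ contains $e$ if and only if it contains $e'$. Hence we may map $e$ to $e'$ and fix all other edges.
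\end{proof}

A \emph{homomorphism} of digraphs is a mapping of vertices that preserves arcs. We need three results from the literature.

\begin{theo}[Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HuN}]\label{theo:paths}
For every countable poset $(X,\leq)$ there are finite oriented paths $Q_x$, $x\in X$, such that $Q_x$ has a homomorphism to $Q_y$ if and only if $x\leq y$.
\end{theo}

By first adding a new least element to $X$, we can ensure that each $Q_x$ has an arc. All oriented paths below are assumed to have an arc.

\begin{theo}[Putman \cite{P}, see also \cite{GJ}]\label{theo:putman}
There is a bridgeless cubic graph that has no $P$-coloring.
\end{theo}

To \emph{lift} two edges $xy$ and $xz$ at $x$ is to replace them by one edge $yz$.

\begin{lem}[Fleischner \cite{F}]\label{lem:lift}
If $x$ is a vertex of degree at least $4$ in a loopless $2$-edge-connected graph, then two edges at $x$ can be lifted so that the resulting graph is bridgeless.
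\end{lem}

Theorem \ref{theo:putman} and Lemma \ref{lem:lift} are used only in Section \ref{sec:chains}.

\section{Cyclically $5$-edge-connected snarks}\label{sec:rings}

\subsection{Rings of negators}

Let $B$ be the graph on seven vertices that is the union of the three paths
$$sxt,\qquad sact,\qquad sdbt.$$
Its five vertices of degree $2$ are its \emph{terminals}, and the pairs $\{a,b\}$ and $\{c,d\}$ are its \emph{connectors}. We attach a half-edge $e_y$ to each terminal $y$ and call the result a \emph{negator}. Adding a path $uwv$ and the edges $ua,ub,wx,vc,vd$ to $B$ gives the Petersen graph.

\begin{obs}\label{obs:neg}
\begin{itemize}
\item[(i)] The graph $B$ is $2$-connected and has two $5$-circuits, one $6$-circuit and no other circuit. Each circuit of $B$, and each path joining the two vertices of a connector, contains at least three terminals.
\item[(ii)] The connectors are the only pairs of terminals at distance $3$. Hence, every automorphism of $B$ fixes $x$ and permutes the connectors.
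\item[(iii)] For every proper $3$-edge-coloring $\varphi$ of the negator, exactly one of the equations $\varphi(e_a)=\varphi(e_b)$ and $\varphi(e_c)=\varphi(e_d)$ holds.
\end{itemize}
\end{obs}

\begin{proof}
Statements (i) and (ii) are immediate. For (iii), take the non-zero elements of $\Z_2^2$ as colors. The colors of the five half-edges sum to $0$. Thus, $\varphi(e_a)+\varphi(e_b)$ and $\varphi(e_c)+\varphi(e_d)$ have the non-zero sum $\varphi(e_x)$, and at least one of them is non-zero. If both were non-zero, we could assign them to $uw$ and $wv$ and obtain a proper $3$-edge-coloring of $P$.
\end{proof}

A \emph{ring} consists of seven negators $B_i$, $i\in\Z_7$, where the half-edges are joined to form the edges $c_ia_{i+1}$ and $d_ib_{i+1}$. Such a pair of edges is a \emph{link}. The remaining half-edge at $x_i$, or later the edge containing it, is the \emph{$i$-th spoke} of the ring. By Observation \ref{obs:neg} (iii), a ring has no proper $3$-edge-coloring, since monochromatic and non-monochromatic links would alternate.

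A \emph{symmetry} of $\Z_7$ is a mapping $i\mapsto \pm i+k$. Let $I=\{0,1,3\}$ and let $\sigma$ be the cyclic permutation $0\mapsto1\mapsto3\mapsto0$ of $I$. The three pairs in $I$ have the cyclic distances $1$, $2$ and $3$. Therefore,
\begin{equation}\label{eq:sym}
\text{the identity is the only symmetry of $\Z_7$ that maps $I$ onto $I$.}
\end{equation}

Let $D$ be an orientation of a circuit of length at least $2$. We construct a cubic graph $G(D)$ as follows.
\begin{itemize}
\item For each arc $\alpha$ take two rings $R^-_\alpha$ and $R^+_\alpha$. We say that they \emph{belong to} the tail and to the head of $\alpha$, respectively.
\item For each arc $\alpha$ and each $i\in I$, join the $i$-th spoke of $R^-_\alpha$ to the $\sigma(i)$-th spoke of $R^+_\alpha$. These edges are \emph{inner} spokes.
\item For each vertex $y$ of $D$ and each $i\in\Z_7\setminus I$, join the $i$-th spokes of the two rings that belong to $y$. These edges are \emph{outer} spokes.
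\end{itemize}
Thus, $G(D)$ has at least four rings, and they are arranged cyclically. Consecutive rings are joined alternately by three inner and by four outer spokes.

\begin{lem}\label{lem:conn}
The graph $G(D)$ is a cyclically $5$-edge-connected snark. Each of its circuits of length at most $7$ lies in a negator. In particular, it has girth $5$.
\end{lem}

\begin{proof}
The graph is class 2 because it contains a ring. Let $C$ be a circuit that does not lie in a negator. It has at least two vertices in every negator that it meets. If $C$ contains a spoke, then it contains two spokes. Their ends lie in four different negators, so $C$ has length at least $8$. Otherwise $C$ lies in one ring. If it meets all seven negators, then it has length at least $14$. If not, then in both the first and the last negator that it meets, $C$ contains a path joining the two vertices of a connector. Again its length is at least $8$.

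Let $F$ be obtained from $G(D)$ by contracting each negator to a vertex. A set of vertices is \emph{split} by an edge-cut if it meets both sides.

\claim{1} $F$ is $5$-edge-connected.

\pclaim{1} Consider an edge-cut of $F$ with two non-empty sides. A split ring contributes at least four edges, so we may assume that at most one ring is split. If none is split, then two pairs of consecutive rings are separated, which gives at least six edges. Let exactly one ring be split. If two of the other rings lie on different sides, then so do two consecutive ones, which gives three more edges. If all other rings lie on the same side, then some spoke of the split ring is in the cut.
\ENDproof

Now let $X\subseteq V(G(D))$ with $|\partial(X)|\leq4$. Move each split negator entirely to the side that contains at least three of its terminals. Each move removes at least two edges from the cut, as $B$ is $2$-connected, and it adds at most two. By Claim 1, all negators end up on the same side, say $X^c$.

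Hence, every negator has at most two terminals in $X$. A negator that meets $X$ is split and contains two edges of $\partial(X)$, so there are at most two such negators. A circuit within $X$ would therefore lie in one negator, or use both edges of a link between two negators. In both cases, Observation \ref{obs:neg} (i) gives three terminals of one negator in $X$. So $X$ contains no circuit.
\end{proof}

\subsection{Images of rings}

\begin{lem}\label{lem:ring}
Let $D$ and $D'$ be oriented circuits of length at least $2$, let $H=G(D')$ and let $f$ be an $H$-coloring of $G(D)$. For every ring $R$ of $G(D)$ there are a ring $S$ of $H$ and a symmetry $\delta$ of $\Z_7$ such that $f$ maps the $i$-th spoke of $R$ to the $\delta(i)$-th spoke of $S$, for all $i\in\Z_7$.
\end{lem}

\begin{proof}
We call a negator of $R$ \emph{embedded} if $f_V$ maps it isomorphically onto a negator of $H$. We call it \emph{folded} if its image under $f_V$ has at most three vertices.

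\claim{1} Every negator of $R$ is embedded or folded.

\pclaim{1} Let $C$ be a $5$-circuit of $G(D)$. We first show that $C$ is mapped bijectively onto a $5$-circuit, or that $|f_V(V(C))|\leq2$. The edges of $C$ whose ends have distinct images give a closed walk of length at most $5$ in $H$. Suppose that this walk visits at least three vertices and is not a $5$-circuit. Since $H$ has girth $5$, it has the form $y_1y_2y_3y_2y_1$. Exactly one edge of $C$ has two ends with the same image. Hence, $y_1$ or $y_3$ is the image of only one vertex of $C$. The two edges of $C$ at this vertex have the same image under $f$, a contradiction.

The two $5$-circuits of a negator share the vertices $s,x,t$. If one of them is mapped bijectively onto a $5$-circuit, then these vertices have distinct images, and so the same holds for the other one. The two image circuits are different, since together they contain all three edges at $f_V(s)$. By Lemma \ref{lem:conn}, they are the two $5$-circuits of one negator of $H$. Thus, the negator is embedded. Otherwise each of the two circuits has at most two image vertices, one of which is $f_V(x)$, and the negator is folded.
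\ENDproof

The \emph{distance} of two edges of $H$ is their distance in the line graph. Two edges at distance $2$ are both adjacent to a third edge. This \emph{middle edge} is unique, since $H$ has girth $5$. The \emph{width} of a link of $R$ is the distance between the images of its two edges. For a link of width $2$, we also speak of the middle edge of the link.

Consider a folded negator and let $W$ be its image under $f_V$. Then $H[W]$ is connected and $|W|\leq3$. As $H$ has girth $5$, the edges incident with $W$ form a tree $T$. If $\varphi$ is a proper $3$-edge-coloring of $T$, then $\varphi\circ f$ properly colors the negator. By Observation \ref{obs:neg} (iii),
\begin{equation}\label{eq:one}
\text{exactly one of its two links is monochromatic under $\varphi\circ f$.}
\end{equation}

\claim{2} Either the two links of a folded negator have widths $0$ and $1$, or both have width $2$ and they have the same middle edge.

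\pclaim{2} Choose the proper $3$-edge-coloring $\varphi$ of $T$ uniformly at random. Let $\rho_j$ be the probability that two given edges at distance $j$ in $T$ receive the same color. Then $\rho_0=1$ and $\rho_{j+1}=(1-\rho_j)/2$. Distances in $T$ are at most $3$, and
$$(\rho_0,\rho_1,\rho_2,\rho_3)=\left(1,0,\tfrac12,\tfrac14\right).$$
By \eqref{eq:one}, the probabilities for the two links add up to $1$. Hence, the two distances are $0$ and $1$, or both are $2$. A distance of at most $2$ in $T$ is also the distance in $H$.

Let both distances be $2$, and let $g$ be the middle edge of the first link. In one component of $T-g$, interchange the two colors different from $\varphi(g)$. This changes whether the first link is monochromatic. By \eqref{eq:one}, it does so for the second link as well. Therefore, the images of the edges of the second link lie in different components of $T-g$, and $g$ is their middle edge.
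\ENDproof

\claim{3} Every negator of $R$ is embedded.

\pclaim{3} Suppose first that all seven negators are folded. The widths $0$ and $1$ cannot alternate around $R$. So, by Claim 2, all links have width $2$ and a common middle edge $g$. Fix a proper $3$-edge-coloring of $g$ and its four adjacent edges. For each negator, these five edges belong to its tree $T$, and the coloring extends to $T$. By \eqref{eq:one}, monochromatic and non-monochromatic links alternate around $R$, which is impossible.

Hence, some negator is embedded. By Observation \ref{obs:neg} (ii), its two links are mapped onto the two links of its image. The two edges of a link of $H$ are disjoint, and no edge joins an end of one to an end of the other. Thus, both links have width at least $3$. By Claims 1 and 2, the two neighboring negators are embedded too, and the claim follows by repeating this argument.
\ENDproof

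So each negator of $R$ is mapped onto a negator of $H$, its spoke to the spoke and its links to the links of that negator. Regard a ring of $H$ as a $7$-circuit whose vertices are the links and whose edges are the negators. The image of $R$ is a closed walk of length $7$ in one such circuit $S$. Since $7$ is odd, the walk goes around $S$ exactly once. This defines $\delta$.
\end{proof}

\subsection{Representation of posets}

\begin{theo}\label{theo:functor}
Let $D$ and $D'$ be oriented circuits of length at least $2$. Then $G(D)\to G(D')$ if and only if $D$ has a homomorphism to $D'$.
\end{theo}

\begin{proof}
Let $h$ be a homomorphism. For each arc $\alpha$ of $D$, choose an arc $\beta$ of $D'$ from the image of its tail to the image of its head. Map $R^-_\alpha$ and $R^+_\alpha$ identically onto $R^-_\beta$ and $R^+_\beta$. This is consistent on the inner spokes. The two rings that belong to a vertex $y$ are mapped to rings that belong to $h(y)$. Whether or not these two image rings coincide, they have the same $i$-th spoke for every $i\notin I$. Thus, the mapping is also consistent on the outer spokes, and it is a $G(D')$-coloring.

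Conversely, let $f$ be a cycle-continuous mapping from $G(D)$ to $G(D')$. By Lemma \ref{lem:conn} and Observation \ref{obs:basic} (ii), it is a $G(D')$-coloring. Let $\alpha$ be an arc of $D$. Lemma \ref{lem:ring} gives rings $S^-,S^+$ and symmetries $\delta^-,\delta^+$ for $R^-_\alpha$ and $R^+_\alpha$. For every $i\in I$,
\begin{equation}\label{eq:spoke}
\text{the $\delta^-(i)$-th spoke of $S^-$ is the $\delta^+(\sigma(i))$-th spoke of $S^+$.}
\end{equation}
In particular, $S^-$ and $S^+$ are equal or consecutive.

\medskip\noindent{\bf Case 1.} $S^-$ and $S^+$ are equal, or they are joined by outer spokes.

By \eqref{eq:spoke}, we have $\delta^-(i)=\delta^+(\sigma(i))$ for all $i\in I$. Hence, $\sigma$ is the restriction of a symmetry to $I$. This contradicts \eqref{eq:sym}.

\medskip\noindent{\bf Case 2.} $\{S^-,S^+\}=\{R^-_\beta,R^+_\beta\}$ for an arc $\beta$ of $D'$.

The edges in \eqref{eq:spoke} are inner spokes. So $\delta^-$ and $\delta^+$ map $I$ onto $I$, and both are the identity by \eqref{eq:sym}. If $S^-=R^+_\beta$, then \eqref{eq:spoke} gives $\sigma(\sigma(i))=i$, which is false. Therefore, $S^-=R^-_\beta$ and $S^+=R^+_\beta$.

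\medskip
The two rings that belong to a vertex $y$ of $D$ have the same $2$nd spoke. By Case 2, so do their images. As $2\notin I$, these images belong to the same vertex of $D'$, which we call $h(y)$. Case 2 shows that $h$ is a homomorphism.
\end{proof}

We can now answer Problem \ref{prob:cyc}.

\begin{theo}\label{theo:main1}
Every countable poset is represented by a family of cyclically $5$-edge-connected snarks. In particular, there is an infinite antichain of such snarks.
\end{theo}

\begin{proof}
Take the paths $Q_x$ of Theorem \ref{theo:paths}. Let $D_x$ be the oriented circuit obtained from two copies of $Q_x$ by identifying corresponding end vertices. There are homomorphisms from $Q_x$ to $D_x$ and from $D_x$ to $Q_x$. By Lemma \ref{lem:conn} and Theorem \ref{theo:functor}, the graphs $G(D_x)$ have the required properties.
\end{proof}

By Observation \ref{obs:basic} (ii), Theorem \ref{theo:main1} also holds for the order defined by $H$-colorings.

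\section{Graphs above a given bridgeless graph}\label{sec:chains}

\subsection{Minimal graphs and lifting}

Let $\Theta$ be the graph with two vertices and three parallel edges. A loopless cubic graph maps to $\Theta$ if and only if it is class 1. Let $R\in\{\Theta,P\}$. Among the bridgeless graphs $L$ without isolated vertices and with $L\not\to R$, those with the fewest edges are called \emph{$R$-minimal}. The following reduction is standard, cf.~\cite{J88,S}.

\begin{lem}\label{lem:min}
Every $R$-minimal graph $L$ is cubic and cyclically $4$-edge-connected.
\end{lem}

\begin{proof}
Components can be mapped separately, and loops can be mapped arbitrarily. So $L$ is connected and loopless. It has no $2$-edge-cut by Observation \ref{obs:basic} (iii). If $L$ has a vertex of degree at least $4$, then Lemma \ref{lem:lift} gives a bridgeless graph $L'$ with fewer edges. Mapping both lifted edges to the new edge shows that $L\to L'\to R$, a contradiction. Thus, $L$ is cubic.

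Suppose that $L$ has a non-trivial $3$-edge-cut. Contracting either side gives a smaller bridgeless cubic graph, which has an $R$-coloring. The automorphisms of $R$ act transitively on the ordered triples of edges at a vertex. Hence, the two colorings can be chosen to agree on the cut, and then $L\to R$.
\end{proof}

It follows that $P$ is $\Theta$-minimal. By Theorem \ref{theo:putman}, there is a $P$-minimal graph. We fix one and call it $K$. It is a snark different from $P$, so it has more than ten vertices. Consequently, it has two vertices at distance $3$.

The next lemma is the analogue for cycle-continuous mappings of the rigidity theorem of \cite{MMSW}. For $P$, compare also Mkrtchyan \cite{M}.

\begin{lem}\label{lem:rigid}
Let $L\in\{P,K\}$, and let $f$ be a cycle-continuous mapping from $L$ to a bridgeless graph $H$. Let $H_f$ be obtained from $H$ by contracting all edges outside the image of $f$ and deleting isolated vertices. Then $f$ induces an isomorphism from $L$ to $H_f$. In particular, the image of $f$ lies in one component of $H$.
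\end{lem}

\begin{proof}
Let $R\in\{\Theta,P\}$ be such that $L$ is $R$-minimal. The graph $H_f$ is bridgeless. Its cycles are the restrictions of the cycles of $H$, so $f$ is cycle-continuous as a mapping to $H_f$. Therefore, $H_f\not\to R$. Since $|E(H_f)|\leq|E(L)|$, the graph $H_f$ is $R$-minimal and $f$ is a bijection onto $E(H_f)$. By Lemma \ref{lem:min} and Observation \ref{obs:basic} (ii), $f$ is an $H_f$-coloring. As $f$ is injective, so is $f_V$. The two cubic graphs have the same order, and hence $(f_V,f)$ is an isomorphism.
\end{proof}

Let $H$ be connected. A \emph{piece} of $H$ is a partition of $V(H)$ such that identifying each part to a vertex, and deleting the loops, gives a graph isomorphic to $P$ or to $K$. A piece has at least ten parts. If $H$ is connected in Lemma \ref{lem:rigid}, then $f$ determines a piece $\{X_y\colon y\in V(L)\}$ with $\partial_H(X_y)=f(\partial_L(y))$.

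\begin{lem}\label{lem:pieces}
Let $\ca A$ be a piece of a $3$-edge-connected graph $H$.
\begin{itemize}
\item[(i)] If $|\partial_H(Z)|=3$, then $Z$ or $Z^c$ is contained in a part of $\ca A$.
\item[(ii)] If $\ca A'\neq\ca A$ is a piece of $H$, then $Y\cup Y'=V(H)$ for some $Y\in\ca A$ and $Y'\in\ca A'$. In particular, $\ca A$ and $\ca A'$ have no common part.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $Y\in\ca A$, and suppose that $Y\cap Z$, $Y\setminus Z$, $Z\setminus Y$ and $(Y\cup Z)^c$ are all non-empty. By submodularity,
$$|\partial(Y\cap Z)|+|\partial(Y\cup Z)|\leq6\quad\text{and}\quad|\partial(Y\setminus Z)|+|\partial(Z\setminus Y)|\leq6,$$
so all four terms equal $3$. But then $|\partial(Y)|\equiv|\partial(Y\cap Z)|+|\partial(Y\setminus Z)|\equiv0\pmod 2$, a contradiction.

Thus, if neither $Z$ nor $Z^c$ is contained in a part, then $Z$ is a union of parts. It then gives a $3$-edge-cut of $P$ or $K$. This cut is trivial, so $Z$ or $Z^c$ is a part.

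(ii) The two partitions do not both refine each other. By symmetry, we may assume that some $Y'\in\ca A'$ lies in no part of $\ca A$. By (i), its complement lies in a part $Y\in\ca A$. A common part of $\ca A$ and $\ca A'$ would be equal to $Y$ or to $Y'$. Then one of the two pieces would have only two parts.
\end{proof}

\subsection{Chains}

Let $G_1$ and $G_2$ be disjoint $3$-edge-connected cubic graphs. Let $y_i\in V(G_i)$, and number the edges at $y_i$ by $1,2,3$. To \emph{glue} $y_1$ to $y_2$ is to delete both vertices and to merge the two edges with number $j$, for each $j$. The result is again $3$-edge-connected and cubic. The three merged edges form an edge-cut, which we call a \emph{junction}. We regard them as edges of both $G_1$ and $G_2$. Thus, $G_1$ and $G_2$ are contractions of the new graph.

Let $m\geq2$. Take graphs $L_1,\dots,L_{2m+1}$ with $L_i\cong P$ for odd $i$ and $L_i\cong K$ for even $i$. Choose $u_i,v_i\in V(L_i)$ at distance $3$ if $i=2$, and at distance $2$ otherwise. Fix a numbering of the edges at each of these vertices. The \emph{block} $W_m$ is obtained by gluing $v_i$ to $u_{i+1}$ for $i\in\{1,\dots,2m\}$. Its \emph{tail} is $u_1$ and its \emph{head} is $v_{2m+1}$.

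For an oriented path $Q$, take a copy of $W_m$ for each arc. The tail and $L_1$ \emph{belong to} the tail of the arc, and the head and $L_{2m+1}$ \emph{belong to} its head. For each inner vertex $y$ of $Q$, glue the two vertices that belong to $y$. Call the resulting graph $C_m(Q)$.

The copies of the $L_i$ are the \emph{summands} of $C_m(Q)$. They form a sequence in which neighbors meet in a junction. Two neighbors are both isomorphic to $P$ if and only if they lie in different blocks. Each summand defines a piece. Its parts are the remaining single vertices of the summand and the far sides of its one or two junctions. We identify the summand with this piece.

\begin{lem}\label{lem:summands}
Every piece of $C_m(Q)$ is a summand.
\end{lem}

\begin{proof}
Let $\ca A$ be a piece, and list the summands from left to right. Let $\ca A'$ be the first summand such that the right side of its right junction lies in a part of $\ca A$. If there is none, let $\ca A'$ be the last summand. If $\ca A'$ has a left junction, then the left side of that junction lies in a part of $\ca A$, by Lemma \ref{lem:pieces} (i). So every part of $\ca A'$ lies in a part of $\ca A$. If $\ca A\neq\ca A'$, then by Lemma \ref{lem:pieces} (ii) two parts of $\ca A$ cover all vertices, a contradiction.
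\end{proof}

\begin{theo}\label{theo:main2}
Let $H$ be a bridgeless graph. Every countable poset is represented by a family of bridgeless graphs $G_x$ with $H\to G_x$ and $G_x\not\to H$. That is, it is represented strictly between $H$ and $K_2$.
\end{theo}

\begin{proof}
Choose $m\geq2$ with $2m\geq|V(H)|$.

Consider a cycle-continuous mapping from $W_m$ to a $3$-edge-connected graph $H'$. By Observation \ref{obs:basic} (iii), its restriction to each $L_i$ is cycle-continuous, and so it determines a piece $\ca A_i$ of $H'$. Let $U_i$ and $V_i$ be the parts of $\ca A_i$ that correspond to $u_i$ and $v_i$.

\claim{1} We have $U_{i+1}=V_i^c$ for $i\in\{1,\dots,2m\}$. Consequently, $U_1\subsetneq U_2\subsetneq\dots\subsetneq U_{2m+1}$.

\pclaim{1} Both $\partial(V_i)$ and $\partial(U_{i+1})$ are the image of the $i$-th junction. Since $H'$ is connected, $V_i$ and $U_{i+1}$ are equal or complementary. The pieces $\ca A_i$ and $\ca A_{i+1}$ have different numbers of parts, so they have no common part by Lemma \ref{lem:pieces} (ii). Thus, $U_{i+1}=V_i^c$, and this set properly contains $U_i$.
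\ENDproof

\claim{2} For every oriented path $Q$, a cycle-continuous mapping from $C_m(Q)$ to a bridgeless graph has its image in one component. Moreover, $C_m(Q)\not\to H$.

\pclaim{2} The first statement follows from Lemma \ref{lem:rigid}, because neighboring summands share edges. Suppose that $C_m(Q)\to H$. Then $W_m\to C_m(Q)\to H_0$ for a component $H_0$ of $H$. Contract an edge of a $2$-edge-cut of $H_0$ as long as there is one. By Observation \ref{obs:basic} (iii), this yields a $3$-edge-connected graph $H'$ with $W_m\to H'$ and $|V(H')|\leq2m$. This contradicts Claim 1.
\ENDproof

\claim{3} For oriented paths $Q$ and $Q'$, we have $C_m(Q)\to C_m(Q')$ if and only if $Q$ has a homomorphism to $Q'$.

\pclaim{3} Given a homomorphism, map the block of each arc identically onto the block of its image. The gluing respects the numberings, so these mappings agree on the junctions between blocks. The edges at each vertex are mapped bijectively onto a $3$-edge-cut. By Observation \ref{obs:basic} (i), the mapping is cycle-continuous.

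Conversely, let $f$ be a cycle-continuous mapping from $C_m(Q)$ to $C_m(Q')$. Apply Claim 1 to the block of an arc $\alpha$ of $Q$. By Lemma \ref{lem:summands}, each $\ca A_i$ is a summand of $C_m(Q')$. The parts $V_i$ and $U_{i+1}$ are complementary, so neither is a single vertex. Hence, they are the two sides of a junction between $\ca A_i$ and $\ca A_{i+1}$. As $U_i\neq V_i$, the summands $\ca A_1,\dots,\ca A_{2m+1}$ are distinct and consecutive.

These summands alternate between $P$ and $K$. Therefore, they are the summands of the block of one arc $\beta$ of $Q'$, in the given or in the reverse order. The isomorphism of Lemma \ref{lem:rigid} takes $u_2$ and $v_2$ to the two glued vertices of $\ca A_2$. In the reverse order, these would be at distance $2$ instead of $3$. So $\ca A_1$ belongs to the tail of $\beta$, and $\ca A_{2m+1}$ belongs to its head.

Now consider the two summands that belong to an inner vertex $y$ of $Q$. They meet in a junction. Hence, their image summands have parts with the same edge-cut, and these parts are equal or complementary. If they are equal, then the image summands coincide by Lemma \ref{lem:pieces} (ii). If they are complementary, then the image summands are neighbors, and both are isomorphic to $P$. In both cases, they belong to the same vertex of $Q'$. Thus, $\alpha\mapsto\beta$ defines a homomorphism from $Q$ to $Q'$.
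\ENDproof

Take the paths $Q_x$ of Theorem \ref{theo:paths}, and let $G_x$ be the disjoint union of $H$ and $C_m(Q_x)$. Then $G_x$ is bridgeless and $H\to G_x$. By Claim 2, we have $G_x\not\to H$, and $G_x\to G_y$ if and only if $C_m(Q_x)\to C_m(Q_y)$. By Claim 3, this holds if and only if $x\leq y$.
\end{proof}

\begin{cor}\label{cor:finite}
For every finite set $\ca H$ of bridgeless graphs, there is a $3$-edge-connected cubic graph that has no cycle-continuous mapping to any element of $\ca H$.
\end{cor}

\begin{proof}
Apply Claim 2 in the proof of Theorem \ref{theo:main2} to the disjoint union of the elements of $\ca H$.
\end{proof}

\section{Concluding remarks}\label{sec:final}

\subsection{Comparison with $H$-colorings}

Together with Theorem \ref{theo:putman}, the results of \cite{MMSW} show that no finite set of connected bridgeless cubic graphs colors all bridgeless cubic graphs. Corollary \ref{cor:finite} is stronger, because a cycle-continuous mapping may send the edges at a vertex to a non-trivial $3$-edge-cut.

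The construction in \cite{MMSW} does not give this stronger statement. It repeatedly replaces all edges by copies of $P-e$. Since $P$ is edge-transitive, each later copy can be mapped onto the copy in which it was inserted. So all graphs obtained in this way have a cycle-continuous mapping to the first of them. Alternating between two different rigid graphs, $P$ and $K$, is what prevents this folding in Section \ref{sec:chains}.

\subsection{Open problems}

Jaeger and Swart \cite{JS} conjectured that there are no cyclically $7$-edge-connected snarks. If this is true, then Theorem \ref{theo:main1} leaves only one value of the cyclic edge-connectivity undecided.

\begin{prob}
Is every countable poset represented by cyclically $6$-edge-connected snarks?
\end{prob}

The graphs in Corollary \ref{cor:finite} have many non-trivial $3$-edge-cuts, and we do not know whether these can be avoided.

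\begin{prob}\label{prob:four}
Is there, for every bridgeless graph $H$, a cyclically $4$-edge-connected cubic graph $G$ with $G\not\to H$?
\end{prob}

Finally, Problem \ref{prob:int} remains open when the upper end of the interval is bridgeless. A solution of Problem \ref{prob:four} might be a first step in this direction.

\end{document}
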